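# An elementary proof that the Novikov–Veselov equation has no exponentially localized solitons at positive energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. G. Novikov proved by inverse scattering that the Novikov–Veselov equation at positive energy has no exponentially localized traveling waves. We give a short proof, under the same hypotheses, that uses only textbook Fourier and complex analysis. It uses neither scattering theory nor the integrability of the equation.

## 1. Introduction

Write $z=x+iy$, $r=|z|$, $\partial_z=\frac12(\partial_x-i\partial_y)$ and $\partial_{\bar z}=\frac12(\partial_x+i\partial_y)$. The Novikov–Veselov equation at energy $E$ is

$$
\partial_t v=4\operatorname{Re}\big(4\partial_z^3v+\partial_z(vw)-E\,\partial_zw\big),\qquad \partial_{\bar z}w=-3\,\partial_zv,\qquad v=\bar v. \tag{1}
$$

**Theorem (Novikov [N2]).** *Let $E>0$ and $c=(c_1,c_2)\in\mathbb R^2$. Let $(v,w)$ solve (1), where*

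- *$v(x,y,t)=V(x-c_1t,\,y-c_2t)$ with $V\in C^3(\mathbb R^2)$;*
- *$\partial^jV=O(e^{-\alpha r})$ for $|j|\le3$ and some $\alpha>0$;*
- *for each $t$, the function $w(\cdot,t)$ is continuous and tends to $0$ at infinity.*

*Then $v\equiv0$ and $w\equiv0$.*

### Previous proofs

The proofs I know of all use fixed-energy scattering theory for $-\Delta+v$.

Novikov [N2] uses the evolution law for the scattering amplitude [N1] to show that a soliton has zero amplitude. He then invokes the theorem of Grinevich and Novikov [GN] that a real, exponentially decaying potential with zero amplitude at one energy vanishes. His note is short because these two quoted results carry the difficulty. Kazeykina and Novikov [KN] treated $E<0$ by a similar method.

Kazeykina [K] proved the strongest result I know of in terms of decay. For $E\ne0$ she excludes solitons with $V\in C^4$ and $\partial^jV=O(r^{-3-|j|-\varepsilon})$ for $|j|\le4$. Her proof uses two families of Faddeev-type eigenfunctions, the evolution of their scattering data, a modified Fredholm determinant, and $\bar\partial$-equations in the spectral parameter. Some decay hypothesis is necessary, since Grinevich [G] constructed solitons decaying like $r^{-2}$ for $E>0$.

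### What is new

The contribution of this paper is a proof that dispenses with all of this theory and quotes no result about (1) or about Schrödinger operators.

The Fourier transform turns the traveling wave equation into $P\hat V=G$, where $P$ is an explicit quintic polynomial and $G$ comes from the quadratic term. The new observation (Lemma 1) is that every nonreal root of $P$ can be moved monotonically to the real axis. Hence $G/P$ has no poles, and $V$ decays almost as fast as the quadratic term, which itself decays strictly faster than $V$. Iterating this with a uniform estimate gives $V=0$.

The general strategy comes from linear theory. Division by the symbol is the method of the Rellich-type theorems of Trèves [T], Littman [L] and Hörmander [H2]; see also Kuchment and Vainberg [KV]. Proving superexponential decay and then excluding it is the scheme of Froese and Herbst [FH]. Herbst and Skibsted [HS] relate decay rates to the complex zeros of a higher-order elliptic symbol. Lemma 2 is a version of the Malgrange–Hörmander division estimate [H1, §3.1]. None of these results is assumed below.

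The most advanced tool we use is the following theorem of Paley and Wiener (see [RS, Theorem IX.13]). Our convention is $\hat u(\xi)=\int e^{-ix\xi}u(x)\,dx$, and likewise in two variables.

**(PW)** *Let $u\in L^2(\mathbb R)$. Suppose that $\hat u$ extends holomorphically to $|\operatorname{Im}\xi|<L$, with bounded $L^2$ norms on horizontal lines. Then for $|\tau|<L$ we have $e^{\tau x}u\in L^2$ and $\|\hat u(\cdot+i\tau)\|_2=\sqrt{2\pi}\,\|e^{\tau x}u\|_2$.*

## 2. The equation in Fourier variables

Put $W=w(\cdot,0)=A+iB$ with $A,B$ real. By Liouville's theorem, $w(x,y,t)=W(x-c_1t,y-c_2t)$. Also $W\in C^1$, because $\partial_{\bar z}W\in C^2$. Equation (1) becomes

$$
V_{xxx}-3V_{xyy}+\tfrac12c\cdot\nabla V+(VA)_x+(VB)_y=E(A_x+B_y), \tag{2}
$$

$$
A_x-B_y=-3V_x,\qquad A_y+B_x=3V_y. \tag{3}
$$

Since $W$ is bounded, (2) gives $(E-V)(A_x+B_y)=O(e^{-\alpha r})$. As $E-V\to E\neq0$ at infinity, this and (3) show that $A_x$ and $B_y$ are both $O(e^{-\alpha r})$. Integrate $A_x$ in $x$, and $B_y$ in $y$, along the half-line on which $r$ increases. Using $r\ge(|x|+|y|)/2$ and $W\to0$, we obtain $W=O(e^{-\alpha r/2})$. Thus, with $f=(VA,VB)$ and $\delta=\alpha/10$,

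$$
|V|\le Ce^{-5\delta r},\qquad |f|\le Ce^{-5\delta r}|V|. \tag{4}
$$

By (3), $\Delta(A_x+B_y)=-3(V_{xxx}-3V_{xyy})$. Applying $\Delta$ to (2) therefore gives, in the sense of distributions,

$$
(\Delta+3E)(\partial_x^3-3\partial_x\partial_y^2)V+\tfrac12c\cdot\nabla\Delta V=-\Delta\operatorname{div}f. \tag{5}
$$

We shall deduce $V=0$ from (4) and (5) alone. Both are invariant under rotation by $2\pi/3$, with $c$ and $f$ rotated as vectors. So we may assume

$$
|c_2|\le\sqrt3\,c_1. \tag{6}
$$

Let $(\xi,\eta)$ be the variables dual to $(x,y)$, and put $\rho=\xi^2+\eta^2$ and $H=\xi^3-3\xi\eta^2$. The Fourier transform of (5) is

$$
P\hat V=G,\qquad P=(\rho-3E)H-\tfrac12\rho\,(c_1\xi+c_2\eta),\qquad G=\rho\,(\xi\hat f_1+\eta\hat f_2). \tag{7}
$$

For each real $\eta$, the polynomial $P(\cdot,\eta)$ is monic of degree five.

## 2. Two properties of $P$

**Lemma 1.** *Let $\eta_0$ be real and let $\xi_0$ be a nonreal root of $P(\cdot,\eta_0)$. Then $\xi_0$ is simple. Moreover, starting at $(\xi_0,\eta_0)$ there is a real-analytic arc $(\xi(\eta),\eta)$ of zeros of $P$, with $\eta$ real, along which $|\operatorname{Im}\xi|$ decreases to $0$.*

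*Proof.* The polynomial $P(\xi,0)=\xi^3(\xi^2-3E-c_1/2)$ has only real roots, so $\eta_0\ne0$. Since $P$ is odd and has real coefficients, it suffices to consider zeros with $\eta>0$ and $\operatorname{Im}\xi>0$. At such a zero $H\ne0$. Also $\rho\neq0$, since otherwise $P=-3EH\neq0$.

Write $m=\xi/\eta=p+iq$, so that $q>0$. Put

$$
h=\sqrt3,\qquad a=\frac{hc_1+c_2}{12},\qquad b=\frac{hc_1-c_2}{12}.
$$

By (6), $a,b\ge0$. Dividing $P=0$ by $\rho H/\eta^2$ and using partial fractions gives

$$
\eta^2=\frac{3E}{1+m^2}+\frac a{m-h}-\frac b{m+h}-\frac{a-b}m.
$$

The imaginary part of this identity reads

$$
\frac{6Ep}{|1+m^2|^2}=aD_--bD_+,\qquad D_\pm=\frac1{|m|^2}-\frac1{|m\pm h|^2}.
$$

If $p>0$, then $D_+>\max(D_-,0)$ and $aD_->bD_+$. This forces $a>b$ and $D_->0$, and the latter means $p<h/2$. Symmetrically, $p<0$ forces $a<b$ and $p>-h/2$. In all cases,

$$
|p|<h,\qquad (a-b)p\ge0. \tag{8}
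$$

The same partial fractions give $P/H=\xi^2+\eta^2-S(\xi/\eta)$, where

$$
S(m)=3E+\frac{c_1}2+\frac{4a}{m-h}-\frac{4b}{m+h}-\frac{a-b}m.
$$

At our zero, (8) gives

$$
\operatorname{Im}S'(m)=-2q\left(\frac{4a(h-p)}{|m-h|^4}+\frac{4b(h+p)}{|m+h|^4}+\frac{(a-b)p}{|m|^4}\right)\le0.
$$

Put $\sigma=S'(m)/(2\eta^2)$, so that $\operatorname{Im}\sigma\le0<\operatorname{Im}m$. Then

$$
\partial_\xi(P/H)=2\eta(m-\sigma)\ne0,\qquad \partial_\eta(P/H)=2\eta(1+m\sigma).
$$

Hence the root is simple and lies on an analytic branch $\xi(\eta)$, with

$$
\operatorname{Im}\xi'(\eta)=\operatorname{Im}\frac{1+m\sigma}{\sigma-m}
=\frac{(1+|\sigma|^2)\operatorname{Im}m-(1+|m|^2)\operatorname{Im}\sigma}{|\sigma-m|^2}>0.
$$

Continue the branch through $\xi_0$, within the upper half-plane, to a maximal interval $(\eta_*,\eta_0]$ with $\eta_*\ge0$. As $\eta\downarrow\eta_*$, its imaginary part decreases. By continuity of the roots of a monic polynomial, it converges to a root of $P(\cdot,\eta_*)$. If this root were nonreal, then $\eta_*>0$ and the root would be simple, so the branch would continue further. Thus $\operatorname{Im}\xi(\eta)\downarrow0$. ∎

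**Lemma 2.** *There is a constant $C=C(P,\delta)$ such that, for all $\xi\in\mathbb C$, all $\eta\in\mathbb R$, and all $F$ holomorphic near the closed disc of radius $\delta$ about $\xi$,*

$$
(1+|\xi|+|\eta|)^4\,|F(\xi)|\le C\int_0^{2\pi}\big|P(\xi+\delta e^{i\theta},\eta)\,F(\xi+\delta e^{i\theta})\big|\,d\theta .
$$

*Proof.* Let $\xi_1,\dots,\xi_5$ be the roots of $P(\cdot,\eta)$, and put $\Pi=\prod_j\max(\delta,|\xi-\xi_j|)$. The mean of $\log|P(\cdot,\eta)|$ over the boundary circle equals $\log\Pi$, and the mean of $\log|F|$ is at least $\log|F(\xi)|$. By Jensen's inequality, the mean of $|PF|$ is at least $\Pi\,|F(\xi)|$.

It remains to show that $(1+R)^4\le C\Pi$, where $R=|\xi|+|\eta|$. Clearly

$$
\delta^5\le\Pi,\qquad |P|\le\Pi,\qquad |\partial_\xi P|\le5\Pi/\delta.
$$

The first inequality handles bounded $R$. The leading part $P_5=\rho H$ of $P$ is the product of the five distinct factors $\xi$, $\xi\pm\sqrt3\,\eta$, $\xi\pm i\eta$. So $P_5$ and $\partial_\xi P_5$ vanish together only at the origin. By homogeneity, $R^{-1}|P_5|+|\partial_\xi P_5|\ge\kappa R^4$ for some $\kappa>0$. Since $P-P_5$ is cubic, it follows that $|P|+|\partial_\xi P|\ge\kappa R^4/2$ for large $R$. ∎

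## 4. Proof of the theorem

Below, the constants $C$ do not depend on $T$ or $\tau$. Suppose that

$$
e^{T|x|}V\in L^2(\mathbb R^2) \tag{9}
$$

for some $T\ge0$. This holds for $T=0$. We show that it then holds for $T+\delta$.

**Step 1: $G/P$ has no poles.** By (4) and (9), the function

$$
g=e^{(T+3\delta)|x|+\delta|y|}\,|f|\le Ce^{-\delta r}e^{T|x|}|V|
$$

belongs to $L^1\cap L^2$. Hence $\hat f$ and $G$ are holomorphic for $|\operatorname{Im}\xi|<T+3\delta$, $|\operatorname{Im}\eta|<\delta$. By (4), $\hat V$ is holomorphic for $|\operatorname{Im}\xi|,|\operatorname{Im}\eta|<\delta$, and $P\hat V=G$ there.

Let $\eta_0$ be real and let $\xi_0$ be a nonreal root of $P(\cdot,\eta_0)$ with $|\operatorname{Im}\xi_0|<T+3\delta$. The arc of Lemma 1 stays in the domain of $G$, so $G$ is real-analytic along it. On the part of the arc where $|\operatorname{Im}\xi|<\delta$, we have $G=P\hat V=0$. Therefore $G(\xi_0,\eta_0)=0$.

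Nonreal roots are simple. So for every real $\eta$, the quotient $G/P$ extends $\hat V(\cdot,\eta)$ holomorphically to the strip $|\operatorname{Im}\xi|<T+3\delta$. We still denote the extension by $\hat V$.

**Step 2: the estimate.** Apply Lemma 2 to $F=\hat V(\cdot,\eta)$. The coefficients of $\hat f_1,\hat f_2$ in $G$ are cubic polynomials, so one power of $1+|\xi|+|\eta|$ is gained. For real $s,\eta$ and $|\tau|<T+2\delta$, we get

$$
|\hat V(s+i\tau,\eta)|\le\frac C{1+|\tau|}\int_0^{2\pi}|\hat f(s+i\tau+\delta e^{i\theta},\eta)|\,d\theta. \tag{10}
$$

For fixed $\eta$, the $L^2(ds)$ norm of the right side is at most $C\|g\|_2$. This follows from Minkowski's inequality, Plancherel's theorem in $x$, and Cauchy–Schwarz in $y$. So (PW) applies to $u(x)=\int e^{-iy\eta}V(x,y)\,dy$.

Now take the $L^2(ds\,d\eta)$ norm of (10). On the left use (PW) and Plancherel in $y$. On the right use Minkowski and Plancherel. The result is

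$$
\|e^{\tau x}V\|_2\le\frac C{1+|\tau|}\,\big\|e^{\tau x+\delta|x|}f\big\|_2<\infty\qquad\text{for }|\tau|<T+2\delta. \tag{11}
$$

Taking $\tau=\pm(T+\delta)$ proves (9) with $T+\delta$ in place of $T$.

**Step 3: conclusion.** By induction, (9) holds for all $T$, and (11) holds for all real $\tau$ with one constant. Since $e^{\delta|x|}|f|\le C|V|$ by (4),

$$
\|e^{\tau x}V\|_2\le\frac C{1+|\tau|}\,\|e^{\tau x}V\|_2<\infty .
$$

For large $\tau$ this forces $V=0$. Then $W$ is entire and tends to $0$ at infinity, so $W=0$. Hence $v\equiv0$ and $w\equiv0$. ∎

**Remark.** The theorem remains true if $vw$ in (1) is replaced by $\varphi(v)w$, for any real $\varphi\in C^1(\mathbb R)$ with $\varphi(0)=0$. Indeed, the derivation of (4) and (5) is unchanged with $f=\varphi(V)(A,B)$. The earlier proofs rely on the integrable structure of (1) and do not give this extension.
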